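\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Leb}{\operatorname{Leb}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lebesgue measure on curved convex bodies]{Indecomposability of Lebesgue Measure on Curved Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebesgue measure on an interval or a cube is a convolution of two measures in many ways. We study the corresponding problem for curved convex bodies. We prove that, in every dimension $d\geq2$, the uniform distribution on a smooth convex body of positive curvature is not the law of a sum of two independent non-constant random vectors. The same holds for every smooth centrally symmetric convex body, and in the plane much less regularity is needed. The zeros of the Fourier transform force the two factors to have proportional widths. Cram\'er's theorem then determines the factors near the boundary, and shows that their convolution would be too large inside the body.
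\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

One of the oldest factorizations in analysis is the Vi\`ete--Euler product
\begin{equation}\label{eq1.1}
\frac{\sin t}{t}=\prod_{k=1}^\infty\cos\frac{t}{2^k}.
\end{equation}
It expresses the uniform distribution on $[-1,1]$ as an infinite convolution. If we separate the even indices from the odd ones, we obtain this distribution as a convolution of two Cantor measures. Taking products, we get factorizations of Lebesgue measure on a cube. Lebesgue measure on any Cartesian product, such as a cylinder, also factors.

More generally, let $K\subset\br^d$ be a convex body, that is, a compact convex set with non-empty interior, and let $\lambda_K$ be Lebesgue measure on $K$. We consider the equation
\begin{equation}\label{eq1.2}
\lambda_K=\mu_1*\mu_2,
\end{equation}
where $\mu_1,\mu_2$ are positive measures. The problem is to decide whether it has a solution in which neither factor is a point mass.

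This problem belongs to the arithmetic of probability distributions, for which we refer to \cite{LO77,Ost86}. Lewis \cite{Lew67} found all the solutions for an interval. Gabardo and Lai \cite{GL14} studied the equation for cubes, because of its connection with orthogonal bases of exponentials. In the opposite direction, Parthasarathy, Ranga Rao and Varadhan \cite{PRV62} showed that a generic probability measure has no non-trivial factors, but this does not decide the question for a given measure. Factors of rotation invariant distributions were studied by Kudina \cite{Kud75}. We have not been able to consult that paper, and we claim no novelty for the special case of the ball. To our knowledge, the problem has not been solved for general smooth bodies of positive curvature in any dimension $d\geq2$.

We solve it for these bodies in all dimensions $d\geq 2$: every solution of \eqref{eq1.2} is trivial. There are two difficulties. First, the Fourier transform of $\lambda_K$ need not be irreducible as an entire function. For an ellipsoid centered at the origin, it is an infinite product of quadratic polynomials. Second, the local model at a boundary point gives no obstruction. Lebesgue measure on the region $y\geq x^2$ is the convolution of a measure on the parabola with a measure on a vertical half-line.

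We therefore look at two antipodal points at once. An example shows what happens there. In $\br^3$, the convolution of the uniform measures on two spheres of radii $a>b$ has density proportional to $1/|x|$ on the shell $a-b<|x|<a+b$. The outer boundary comes from pairs of points with equal normals, and the inner boundary from pairs with opposite normals. The density is larger on the inner one. We show that an excess of this kind occurs for arbitrary factors, on which no regularity is assumed. This contradicts the fact that the density of $\lambda_K$ is constant.

The paper has the following plan. The definitions are given below. In Section 2 we use the zeros of the Fourier transform to prove that the widths of the factors are proportional to the width of $K$ (Propositions \ref{pr2.2} and \ref{pr2.3}). In Section 3 we rescale the factors at two antipodal points and identify the limits (Proposition \ref{pr3.3}). Section 4 derives from this two restrictions on the curvatures of the factors, valid for all convex bodies (Theorem \ref{th4.2}). The main results are in Section 5. Theorem \ref{th5.2} treats smooth bodies that are positively curved or centrally symmetric, and Theorem \ref{th5.3} weakens the regularity assumptions in the plane. We do not obtain a classification for all convex bodies; see Remark \ref{rm5.4}.

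\begin{definition}
A finite positive measure is \emph{indecomposable} if, whenever it is written as a convolution of two positive measures, one of them is supported at a single point.
\end{definition}

\begin{definition}\label{def1.2}
The \emph{support function} and the \emph{width} of a compact convex set $K$ are
$$h_K(u)=\max_{x\in K}x\cdot u,\qquad w_K(u)=h_K(u)+h_K(-u),\quad(u\in\br^d).$$
By Alexandrov's theorem (see \cite{Sch14}), for almost every unit vector $u$ the function $h_K$ is differentiable at $u$ and
\begin{equation}\label{eq1.3}
h_K(u+\xi)=\nabla h_K(u)\cdot(u+\xi)+\tfrac12\ip{R_K(u)\xi}{\xi}+o(|\xi|^2),\quad(\xi\in u^\perp).
\end{equation}
Here $R_K(u)$ is a positive semidefinite operator on $u^\perp$, whose eigenvalues are the \emph{principal radii of curvature}. The point $\nabla h_K(u)$ is the unique point of $K$ with outer normal $u$. If $\partial K$ is $C^2$ and has positive Gaussian curvature near this point, then $h_K$ is $C^2$ near $u$ and $R_K(u)>0$, by which we mean positive definite.
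\end{definition}

\begin{remark}\label{rm1.3}
Throughout the paper $d\geq2$, and $\mu_1,\mu_2$ are positive measures that satisfy \eqref{eq1.2}. Their supports are compact, since their sum lies in $K$. Let $K_i$ be the convex hull of the support of $\mu_i$, so that $K=K_1+K_2$. We write $h,w$ for $h_K,w_K$, and $h_i,w_i$ for $h_{K_i},w_{K_i}$. Then $h=h_1+h_2$ and $w=w_1+w_2$. If $w_i$ vanishes on a non-empty open set of directions, then $\mu_i$ is a point mass.
\end{remark}

\section{Zeros of the Fourier transform}

In this section we show that $w_2/w$ does not depend on the direction. For a unit vector $u$ and $z\in\mathbb C$, let
$$F(u,z)=\int_Ke^{-izu\cdot x}\,dx,\qquad F_j(u,z)=\int e^{-izu\cdot x}\,d\mu_j(x).$$
Then $F=F_1F_2$. The width $w_j(u)$ can be read from the zeros of $F_j(u,\cdot)$ by the following theorem of Cartwright and Levinson \cite[Lecture 17]{Lev96}. Zeros are always counted with multiplicity.

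\begin{theorem}\label{th2.1}
Let $m\neq0$ be a finite positive measure on $\br$, whose support has a convex hull of length $\ell<\infty$. Let $0<\epsilon<\pi/2$. In the disc $|z|\leq r$, the function $\int e^{-izt}\,dm(t)$ has $\ell r/(2\pi)+o(r)$ zeros with $|\arg z|<\epsilon$, and $o(r)$ zeros with $\epsilon\leq|\arg z|\leq\pi-\epsilon$.
\end{theorem}

For smooth bodies we use the classical asymptotic formula for $F$ (see Herz \cite{Her62}). The description of the zeros that follows from it was developed by Kobayashi \cite{Kob89}.

\begin{proposition}\label{pr2.2}
Suppose $\partial K$ is $C^\infty$. Let $\Omega$ be a connected open subset of the unit sphere such that, for $u\in\Omega$, the Gaussian curvature is positive at the points with outer normals $u$ and $-u$. Then $w_2/w$ is constant on $\Omega$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a compact path in $\Omega$. By the divergence theorem,
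$$F(u,z)=\frac iz\int_{\partial K}(u\cdot \mathbf n(x))e^{-izu\cdot x}\,dS(x),$$
where $\mathbf n$ is the outer normal. For $u\in\Gamma$, the function $u\cdot x$ has exactly two critical points on $\partial K$, and they are non-degenerate. We apply the method of stationary phase \cite[Section 7.7]{Hor83}, with $e^{(\Im z)u\cdot x}$ as part of the amplitude. Put $a(u)=(2\pi)^{(d-1)/2}\sqrt{\det R_K(u)}$ and $\phi=\pi(d+1)/4$. Then
\begin{equation}\label{eq2.1}
z^{\frac{d+1}2}F(u,z)=a(u)e^{-izh(u)+i\phi}+a(-u)e^{izh(-u)-i\phi}+o(1)
\end{equation}
as $\Re z\to+\infty$, uniformly for $u\in\Gamma$ and bounded $\Im z$.

For every integer $k$, the main term equals $a(u)e^{-izh(u)+i\phi}\bigl(1-e^{iw(u)(z-\zeta_k(u))}\bigr)$, where
$$\zeta_k(u)=\frac1{w(u)}\left(2\pi k+\pi+2\phi-i\log\frac{a(u)}{a(-u)}\right).$$
The discs $D_k(u)=\{z:|z-\zeta_k(u)|<1/w(u)\}$ are disjoint, and the modulus of the main term is bounded below on their boundaries, uniformly in $k$ and $u\in\Gamma$. By Rouch\'e's theorem there is $k_0$ such that, for $k\geq k_0$ and $u\in\Gamma$, the function $F(u,\cdot)$ has exactly one zero in $D_k(u)$ and none on $\partial D_k(u)$.

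By the argument principle, the number of zeros of $F_j(u,\cdot)$ in $D_k(u)$ is continuous in $u$, hence constant on $\Gamma$. Let $I_j$ be the set of $k\geq k_0$ for which this number is $1$, and let $\delta_j$ be the upper density of $I_j$. The sets $I_1,I_2$ partition $\{k\geq k_0\}$, so $\delta_1+\delta_2\geq1$. Theorem \ref{th2.1} gives $w_j(u)\geq\delta_jw(u)$. Since $w_1+w_2=w$, we conclude that $w_2=\delta_2w$ on $\Gamma$.
\end{proof}

In the plane no smoothness is needed, because concavity separates the zeros. Separation arguments of this type go back to P\'olya \cite{Pol18}.

\begin{proposition}\label{pr2.3}
If $d=2$ and $K$ is not a polygon, then $w_2/w$ is constant on the unit circle.
\end{proposition}

\begin{proof}
Fix $u$ and write $w=w(u)$. Up to an exponential factor, $F(u,z)$ equals
$$\Phi(z)=\int_0^we^{-izt}f(t)\,dt,$$
where $f(t)$ is the length of a chord of $K$ perpendicular to $u$. The function $f$ is concave. Since $K$ is not a polygon, the positive measure $\kappa=-f''$ on $(0,w)$ has infinite support. We can write
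$$f(t)=l(t)+\int G(t,\tau)\,d\kappa(\tau),\qquad G(t,\tau)=\frac{\min(t,\tau)\,(w-\max(t,\tau))}{w},$$
with $l$ affine. Integration by parts gives
\begin{multline*}
-z^2\Phi(z)=-iz\bigl(l(w)e^{-izw}-l(0)\bigr)-l'\cdot(e^{-izw}-1)\\
+\int\left(1-\frac\tau w+\frac\tau we^{-izw}-e^{-iz\tau}\right)d\kappa(\tau).
\end{multline*}
Take $z=x+iy$ with $x=2\pi k/w$, where $k\geq1$ is an integer. Then $e^{-izw}=e^{yw}$. Comparing with the same formula at the point $iy$, we obtain
$$\Re\bigl(-z^2\Phi(z)\bigr)=y^2\Phi(iy)+\int e^{y\tau}(1-\cos x\tau)\,d\kappa(\tau)>0.$$
So $\Phi$ has no zeros on the lines $\Re z=2\pi k/w$. It is also positive on the imaginary axis.

Next, $\Phi(x+iy)\neq0$ whenever $|y|>2|x|$. By reflection it is enough to consider $y<0$. Since $f(t)/t$ is non-increasing, the probability density proportional to $e^{-|y|t}f(t)$ has mean at most that of the density proportional to $te^{-|y|t}$ on $(0,\infty)$, which is $2/|y|$. Hence $|\Phi(x+iy)/\Phi(iy)-1|\leq2|x|/|y|<1$.

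It follows that the zeros of $F(u,\cdot)$ with $0<\Re z<2\pi k/w(u)$ lie in the rectangle cut out by $|\Im z|<5\pi k/w(u)$, and that there are no zeros on its boundary. The rectangle varies continuously with $u$. So the number $N_k$ of zeros of $F_2(u,\cdot)$ in it does not depend on $u$. Theorem \ref{th2.1}, with $\epsilon$ arbitrarily small, shows that $N_k/k\to w_2(u)/w(u)$.
\end{proof}

\section{Parabolic limits}

In this section and the next one, $K$ is an arbitrary convex body. We fix a unit vector $u$ such that $h_1$ and $h_2$ have expansions \eqref{eq1.3} at both $u$ and $-u$. Primes will refer to the direction $-u$. Thus $R_i=R_{K_i}(u)$ and $R_i'=R_{K_i}(-u)$ are operators on $V=u^\perp$, a space of dimension $n=d-1$. We assume that
\begin{equation}\label{eq3.1}
R=R_1+R_2>0,\qquad R'=R_1'+R_2'>0,
\end{equation}
and we put $A=(2\pi)^{n/2}\sqrt{\det R}$ and $A'=(2\pi)^{n/2}\sqrt{\det R'}$.

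Let $P$ be the orthogonal projection onto $V$, and let $x_i=\nabla h_i(u)$, $x_i'=\nabla h_i(-u)$. For $t>0$ we define maps from $\br^d$ to $V\times\br$ by
$$T_{i,t}(a)=\left(\frac{P(a-x_i)}{\sqrt t},\frac{(x_i-a)\cdot u}t\right),\qquad
T_{i,t}'(a)=\left(\frac{P(a-x_i')}{\sqrt t},\frac{(a-x_i')\cdot u}t\right).$$
The map $T_t$ is defined like $T_{i,t}$, with $x=x_1+x_2$ in place of $x_i$. Then $T_t(a+b)=T_{1,t}(a)+T_{2,t}(b)$.

For $(X,Y)\in T_{i,t}(K_i)$ and $\eta\in V$ we have
\begin{equation}\label{eq3.2}
\eta\cdot X-Y\leq g_{i,t}(\eta):=\frac{h_i(u+\sqrt t\eta)-x_i\cdot(u+\sqrt t\eta)}t.
\end{equation}
By \eqref{eq1.3}, $g_{i,t}(\eta)\to\frac12\ip{R_i\eta}\eta$ locally uniformly as $t\to0$. Since $h_i$ is also Lipschitz, there is $M>0$ such that $g_{i,t}(\eta)\leq M|\eta|^2$ for all $t$ and $\eta$. Therefore
\begin{equation}\label{eq3.3}
|X|^2\leq4MY\ \text{ on }T_{i,t}(K_i),\qquad |X|^2\leq8MY\ \text{ on }T_t(K).
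\end{equation}

\begin{lemma}\label{lem3.1}
For $\eta\in V$ and $s>0$,
$$\lim_{t\to0}\int_{T_t(K)}e^{\eta\cdot X-sY}\,dX\,dY=As^{-1-n/2}e^{\ip{R\eta}\eta/(2s)}.$$
\end{lemma}

\begin{proof}
Let $\varphi_t(X)=\inf\{Y:(X,Y)\in T_t(K)\}$. This is a closed convex function with Legendre transform $g_t=g_{1,t}+g_{2,t}$, so $\varphi_t(X)=\sup_\eta(\eta\cdot X-g_t(\eta))$. Fix $X$. The concave function under the supremum vanishes at $0$. Since $R>0$, it is negative on a fixed large sphere when $t$ is small. So the supremum can be taken over a fixed ball, and $\varphi_t(X)\to\frac12\ip{R^{-1}X}X$.

In particular $0$ is an interior point of $P(K-x)$. Hence $x-cu$ is an interior point of $K$ for some $c>0$, and $(X,c/t)\in T_t(K)$ for small $t$. By convexity, the indicator function of $T_t(K)$ converges almost everywhere to that of $\{Y\geq\frac12\ip{R^{-1}X}X\}$. The result follows from \eqref{eq3.3}, dominated convergence and a Gaussian integral.
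\end{proof}

For a measure $\sigma$ on $V\times[0,\infty)$, we write
$$L_\sigma(\eta,s)=\int e^{\eta\cdot X-sY}\,d\sigma(X,Y),\quad(\eta\in V,\ s>0).$$
The addition of a point near $x_1$ to a point near $x_2'$ is described by the map
$$\Pi((X,Y),(X',Y'))=(X+X',Y'-Y).$$

\begin{proposition}\label{pr3.2}
There are non-zero positive measures $\sigma_1,\sigma_2,\sigma_1',\sigma_2'$ on $V\times[0,\infty)$ with the following properties.
\begin{enumerate}
\item On the support of $\sigma_i$ we have $\eta\cdot X-Y\leq\frac12\ip{R_i\eta}\eta$ for all $\eta\in V$.
\item $L_{\sigma_1}(\eta,s)L_{\sigma_2}(\eta,s)=As^{-1-n/2}e^{\ip{R\eta}\eta/(2s)}$.
\item The same two statements hold with primes.
\item $\Pi_*(\sigma_1\times\sigma_2')\leq\Leb$ and $\Pi_*(\sigma_2\times\sigma_1')\leq\Leb$, where $\Leb$ is Lebesgue measure on $V\times\br$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu_{i,t}$ and $\mu_{i,t}'$ be the images of $\mu_i$ under $T_{i,t}$ and $T_{i,t}'$. Let
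$$a_i(t)=\int e^{-Y}d\mu_{i,t},\qquad a_i'(t)=\int e^{-Y}d\mu_{i,t}',\qquad v(t)=t^{1+n/2}.$$
The convolution $\mu_{1,t}*\mu_{2,t}$ is $v(t)$ times Lebesgue measure on $T_t(K)$. By Lemma \ref{lem3.1},
\begin{equation}\label{eq3.4}
a_1a_2/v\to A,\qquad a_1'a_2'/v\to A'.
\end{equation}

Denote by $\mathbb E_i$ the expectation with respect to $e^{-Y}d\mu_{i,t}/a_i$. The sum $\mathbb E_1Y+\mathbb E_2Y$ is the mean of $Y$ for the probability density proportional to $e^{-Y}$ on $T_t(K)$. It stays bounded as $t\to0$, by \eqref{eq3.3} and Lemma \ref{lem3.1}. Both terms are non-negative, so both are bounded, and then so are the vectors $\mathbb E_iX$, by \eqref{eq3.3}. Jensen's inequality gives
$$\log L_{\mu_{i,t}/a_i}(\eta,s)\geq\eta\cdot\mathbb E_iX-(s-1)\mathbb E_iY.$$
So, for each $(\eta,s)$, the two transforms are bounded away from zero. Their product converges, so they are also bounded above.

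Hence, along a sequence $t\to0$, the measures $\mu_{i,t}/a_i$ converge vaguely. The bound at $(\eta,s/2)$ and \eqref{eq3.3} make the tails of the integrals at $(\eta,s)$ uniformly small. So the transforms converge to those of the limits, which are therefore non-zero. We pass to a subsequence along which the same is true of $\mu'_{i,t}/a_i'$.

The point $\Pi(T_{1,t}(a),T_{2,t}'(b))$ is an affine function of $a+b$, with Jacobian $1/v(t)$. Since the density of $\mu_1*\mu_2$ is at most $1$, we get the first of the inequalities
\begin{equation}\label{eq3.5}
\Pi_*(\mu_{1,t}\times\mu_{2,t}')\leq v(t)\Leb,\qquad \Pi_*(\mu_{2,t}\times\mu_{1,t}')\leq v(t)\Leb,
\end{equation}
and the second is obtained in the same way. The four normalized measures have non-zero limits, so $a_1a_2'/v$ and $a_2a_1'/v$ are bounded. By \eqref{eq3.4}, the ratio $a_1'/a_1$ is bounded above and away from zero, and we may assume that it converges.

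Let $\sigma_1,\sigma_1'$ be the limits of $\mu_{1,t}/a_1$ and $\mu_{1,t}'/a_1$. Let $\sigma_2,\sigma_2'$ be the limits of $a_1\mu_{2,t}/v$ and $a_1\mu_{2,t}'/v$. Then (1)--(3) follow from \eqref{eq3.2} and Lemma \ref{lem3.1}. Property (4) follows from \eqref{eq3.5}, because the integral of a non-negative continuous function is lower semicontinuous under vague convergence.
\end{proof}

We now identify these limits. We use Cram\'er's theorem: if the convolution of two probability measures on $\br^n$ is Gaussian, then both are Gaussian, possibly degenerate \cite{Cra36,LO77}. For a measure $m$ on $[0,\infty)$ we write $\widehat m(s)=\int e^{-sH}\,dm(H)$.

\begin{proposition}\label{pr3.3}
Let $U_i$ be the range of $R_i$ and let $r_i=\dim U_i$. There is a non-zero positive measure $m_i$ on $[0,\infty)$ such that $\sigma_i$ is the image of $(2\pi)^{-r_i/2}\,dv\,dm_i(H)$ under the map
$$(v,H)\mapsto\left(R_i^{1/2}v,\ \tfrac12|v|^2+H\right),\quad(v\in U_i,\ H\geq0).$$
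Moreover,
\begin{equation}\label{eq3.6}
s^{-(r_1+r_2)/2}\,\widehat m_1(s)\widehat m_2(s)=As^{-1-n/2},\quad(s>0).
\end{equation}
The same statements hold with primes.
\end{proposition}

\begin{proof}
Write $L_i=L_{\sigma_i}$ and fix $s>0$. By Proposition \ref{pr3.2}(2), the normalized $X$-marginals of $e^{-sY}\sigma_1$ and $e^{-sY}\sigma_2$ have a Gaussian convolution. By Cram\'er's theorem,
$$L_i(\eta,s)=L_i(0,s)\exp\left(b_i\cdot\eta+\tfrac12\ip{C_i\eta}\eta\right),\qquad C_1+C_2=R/s.$$
For $0<\epsilon<\min(s,1)$, Proposition \ref{pr3.2}(1) gives
$$L_i(\eta,s)\leq L_i(0,\epsilon)\exp\frac{\ip{R_i\eta}\eta}{2(s-\epsilon)}.$$
Also $L_i(0,\epsilon)\leq A\epsilon^{-1-n/2}/L_j(0,1)$, where $j\neq i$. Replace $\eta$ by $\tau\eta$ and take $\epsilon=\tau^{-2}$. As $\tau\to\infty$ we obtain
$$\tau b_i\cdot\eta+\frac{\tau^2}2\ip{C_i\eta}\eta\leq\frac{\tau^2}{2s}\ip{R_i\eta}\eta+O(\log\tau).$$
So $C_i\leq R_i/s$. Since $C_1+C_2=R/s$, equality holds. The same inequality now gives $b_i\cdot\eta\leq0$ for all $\eta$, so $b_i=0$.

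By Proposition \ref{pr3.2}(1), each point in the support of $\sigma_i$ can be written uniquely as $(R_i^{1/2}v,\frac12|v|^2+H)$ with $v\in U_i$ and $H\geq0$. In these coordinates we have proved that
$$\int e^{\theta\cdot v-s(|v|^2/2+H)}\,d\sigma_i=L_i(0,s)e^{|\theta|^2/(2s)},\quad(\theta\in U_i,\ s>0).$$
Translate the measure by $v_0\in U_i$ in the variable $v$. The left side becomes
$$L_i(0,s)\exp\left(\frac{|\theta-sv_0|^2}{2s}+\theta\cdot v_0-\frac s2|v_0|^2\right)=L_i(0,s)e^{|\theta|^2/(2s)}.$$
By the uniqueness theorem for Laplace transforms, the measure is invariant under these translations. It is therefore the product of $(2\pi)^{-r_i/2}dv$ with a measure $m_i$. Finally, $L_i(0,s)=s^{-r_i/2}\widehat m_i(s)$, which gives \eqref{eq3.6}.
\end{proof}

\section{Curvature at antipodal points}

We now extract information from the inequalities in Proposition \ref{pr3.2}(4). We begin with a one-dimensional lemma. For $\alpha\geq0$, let $\gamma_\alpha$ be the measure on $[0,\infty)$ with $\widehat\gamma_\alpha(s)=s^{-\alpha}$. Thus $\gamma_0=\delta_0$, and $d\gamma_\alpha=H^{\alpha-1}dH/\Gamma(\alpha)$ for $\alpha>0$. We denote by $\widetilde m$ the reflection of a measure $m$ in the origin, and by $|m|$ its total mass.

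\begin{lemma}\label{lem4.1}
Let $m,m',\nu,\nu'$ be positive measures on $[0,\infty)$, and let $A,A',B,B'$ be positive numbers such that
$$m*\nu=A\gamma_1,\qquad m'*\nu'=A'\gamma_1,\qquad \widetilde m*\nu'\leq B\,dy,\qquad \widetilde{m'}*\nu\leq B'\,dy.$$
Suppose that $\nu'=\gamma_{1/2}*\theta$ for a positive measure $\theta$ on $[0,\infty)$. Then $AA'\leq BB'$.
\end{lemma}

\begin{proof}
We first prove that $m$ is finite. Since $H+H'\geq|H-H'|$,
$$\widehat m(s)\widehat{\nu'}(s)\leq\int e^{-s|y|}\,d(\widetilde m*\nu')(y)\leq\frac{2B}s.$$
Similarly $\widehat{m'}(s)\widehat\nu(s)\leq2B'/s$. The product of the two left sides is $AA'/s^2$. So $\widehat m(s)\widehat\theta(s)$ lies between two positive multiples of $s^{-1/2}$. Both factors are non-increasing, so $\widehat m(s/2)\leq C\widehat m(s)$ and $\widehat\theta(s/2)\leq C\widehat\theta(s)$ for a constant $C$.

Choose $\Lambda>0$ with $Ce^{-\Lambda/2}\leq\frac12$. From
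$$\widehat m(s)\leq m[0,\Lambda/s]+e^{-\Lambda/2}\widehat m(s/2)$$
we get $m[0,\Lambda/s]\geq\frac12\widehat m(s)$, and the same holds for $\theta$. Hence, for some $c>0$,
\begin{equation}\label{eq4.1}
m[0,H]\,\theta[0,H]\geq c\sqrt H,\quad(H>0).
\end{equation}
The density of $\widetilde m*\nu'$ at $y$ is
$$\frac1{\sqrt\pi}\iint_{y+H>H'}(y+H-H')^{-1/2}\,dm(H)\,d\theta(H').$$
It is finite for some $y\in(0,1)$. Restricting the integral to $H'\leq H$, we see that $\int\theta[0,H](1+H)^{-1/2}\,dm(H)<\infty$. By \eqref{eq4.1},
$$\int_{[1,\infty)}\frac{dm(H)}{m[0,H]}<\infty.$$
An interval $(H_0,H_1]$ with $m[0,H_1]\geq2m[0,H_0]$ contributes at least $\frac12$ to this integral. So $m$ is finite.

It follows that $s\widehat\nu(s)\to A/|m|$ as $s\to0$. Now
$$B'\geq\int_{[0,\infty)}se^{-sy}\,d(\widetilde{m'}*\nu)(y)\geq\int\left(s\int_{[H',\infty)}e^{-sH}\,d\nu(H)\right)dm'(H').$$
For each $H'$ the expression in parentheses tends to $A/|m|$. Fatou's lemma gives $A|m'|/|m|\leq B'$. In particular $m'$ is finite, and the same argument gives $A'|m|/|m'|\leq B$. We multiply the two inequalities.
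\end{proof}

\begin{theorem}\label{th4.2}
Assume \eqref{eq3.1}. Let $E=R_2+R_2'$, $Q=R-E$ and $Q'=R'-E$.
\begin{enumerate}
\item There is a constant $c_d>0$, depending only on $d$, such that
$$|\det Q\,\det Q'|\geq c_d\det R\,\det R'.$$
\item If $Q>0$ and $Q'>0$, then $E=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $Q=R_1-R_2'$ and $Q'=R_1'-R_2$. On the Euclidean space $U_1\times U_2'$, with points $z=(v,v')$, define
$$Sz=R_1^{1/2}v+(R_2')^{1/2}v'\in V,\qquad Jz=(v,-v').$$
By Proposition \ref{pr3.3}, $\Pi_*(\sigma_1\times\sigma_2')$ is the image of $(2\pi)^{-(r_1+r_2')/2}\,dz\,dm_1(H)\,dm_2'(H')$ under
\begin{equation}\label{eq4.2}
(z,H,H')\mapsto\left(Sz,\ -\tfrac12\ip{Jz}z+H'-H\right).
\end{equation}
This image is non-zero and is dominated by Lebesgue measure, so $S$ is onto.

Let $N=\ker S$, and let $J_N$ and $J_{N^\perp}$ be the compressions of $J$ to $N$ and $N^\perp$. Since $J^{-1}=J$, Jacobi's identity for complementary minors gives $|\det J_N|=|\det J_{N^\perp}|$. Here an empty determinant is $1$. Since $SJS^*=Q$, we obtain
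\begin{equation}\label{eq4.3}
|\det J_N|\det(SS^*)=|\det Q|.
\end{equation}
Also, $dz$ is $\det(SS^*)^{-1/2}$ times the integral over $Z\in V$ of Lebesgue measure on the fiber $\{Sz=Z\}$.

(1) Let $b_\epsilon$ be the volume of the ball of radius $\epsilon$ in $V$, and let
$$G_\epsilon=\{z:|Sz|<\epsilon,\ |\ip{Jz}z|<2\}.$$
The map \eqref{eq4.2} sends $G_\epsilon\times[0,1]^2$ into $\{|Z|<\epsilon\}\times(-2,2)$. So
$$(2\pi)^{-(r_1+r_2')/2}\,|G_\epsilon|\,m_1[0,1]\,m_2'[0,1]\leq4b_\epsilon.$$
In an orthonormal basis of eigenvectors of $J_N$, with eigenvalues $\lambda_j$, the set $\{z\in N:|\ip{Jz}z|<2\}$ contains $\{\sum|\lambda_j|z_j^2<2\}$. By Fatou's lemma and \eqref{eq4.3},
$$\liminf_{\epsilon\to0}\frac{|G_\epsilon|}{b_\epsilon}\geq c\,\det(SS^*)^{-1/2}|\det J_N|^{-1/2}=c\,|\det Q|^{-1/2}.$$
Here $c>0$ depends only on $d$, and the right side is infinite if $\det Q=0$. Thus
$$m_1[0,1]\,m_2'[0,1]\leq C_d|\det Q|^{1/2}.$$
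Interchanging the two factors, we get $m_2[0,1]\,m_1'[0,1]\leq C_d|\det Q'|^{1/2}$.

On the other hand, \eqref{eq3.6} says that $\widehat m_1(s)\widehat m_2(s)=As^{-\beta}$ with $\beta=1-(r_1+r_2-n)/2$. We have $\beta\leq1$ because $R>0$, and $\beta\geq0$ because the left side is non-increasing. So $m_1*m_2=A\gamma_\beta$, and
$$m_1[0,1]\,m_2[0,1]\geq A\gamma_\beta[0,1]=\frac A{\Gamma(\beta+1)}\geq A.$$
Likewise $m_1'[0,1]\,m_2'[0,1]\geq A'$. Hence $AA'\leq C_d^2|\det Q\det Q'|^{1/2}$, which proves (1).

(2) Suppose that $Q,Q'>0$ and $E\neq0$. After replacing $u$ by $-u$ if necessary, we have $r_2'\geq1$. Since $R_1\geq Q$ and $R_1'\geq Q'$, we have $r_1=r_1'=n$. Put
$$\nu=\gamma_{r_2/2}*m_2,\qquad\nu'=\gamma_{r_2'/2}*m_2'.$$
By \eqref{eq3.6}, $m_1*\nu=A\gamma_1$ and $m_1'*\nu'=A'\gamma_1$.

The form $\ip{Jz}z$ has signature $(n,r_2')$. Since $SJS^*=Q>0$, it is positive definite on the $n$-dimensional space $JS^*V$. The orthogonal complement of this space with respect to the form is $N$, so the form is negative definite on $N$. A point of the fiber $\{Sz=Z\}$ can be written as $z=JS^*Q^{-1}Z+z_0$ with $z_0\in N$, and then
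$$-\tfrac12\ip{Jz}z=-\tfrac12\ip{Q^{-1}Z}Z-\tfrac12\ip{Jz_0}{z_0}.$$
The image of Lebesgue measure on $N$ under $z_0\mapsto-\frac12\ip{Jz_0}{z_0}$ is
$$(2\pi)^{r_2'/2}|\det J_N|^{-1/2}\gamma_{r_2'/2},$$
as one sees from its Laplace transform. Apply the volume preserving map $(Z,y)\mapsto(Z,y+\frac12\ip{Q^{-1}Z}Z)$. By \eqref{eq4.2} and \eqref{eq4.3}, it transforms $\Pi_*(\sigma_1\times\sigma_2')$ into
$$\frac1B\,dZ\times(\widetilde m_1*\nu'),\qquad B=(2\pi)^{n/2}\sqrt{\det Q}.$$
So $\widetilde m_1*\nu'\leq B\,dy$, by Proposition \ref{pr3.2}(4). This computation did not use $r_2'\geq1$. With $u$ and $-u$ interchanged, it gives $\widetilde{m_1'}*\nu\leq B'\,dy$, where $B'=(2\pi)^{n/2}\sqrt{\det Q'}$.

Since $r_2'\geq1$, Lemma \ref{lem4.1} applies with $\theta=\gamma_{(r_2'-1)/2}*m_2'$. It gives
$$\det R\,\det R'\leq\det Q\,\det Q'.$$
But $R=Q+E$ and $R'=Q'+E$, with $Q,Q'>0$ and with $E$ positive semidefinite and non-zero. So $\det R>\det Q$ and $\det R'>\det Q'$, a contradiction.
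\end{proof}

\section{Indecomposable bodies}

In this section we combine Theorem \ref{th4.2} with the results on widths. Suppose that $w_2=pw$ on an open set $\Omega$ of directions, where $0<p\leq\frac12$. The operator $E$ in Theorem \ref{th4.2} is the Hessian of $w_2$ on $u^\perp$, so it equals $p(R_K(u)+R_K(-u))$. Define
\begin{equation}\label{eq5.1}
Q(u)=(1-p)R_K(u)-pR_K(-u).
\end{equation}
Then, for almost every $u\in\Omega$ with $R_K(u)>0$ and $R_K(-u)>0$, Theorem \ref{th4.2} says that
\begin{gather}
|\det Q(u)\det Q(-u)|\geq c_d\det R_K(u)\det R_K(-u),\label{eq5.2}\\
Q(u)\text{ and }Q(-u)\text{ are not both positive definite.}\label{eq5.3}
\end{gather}
To contradict these statements we need a form of the familiar fact that a compact hypersurface has an elliptic point.

\begin{lemma}\label{lem5.1}
Let $f$ be $C^2$ on $\br^d\setminus\{0\}$ and positively homogeneous of degree $1$. Suppose that, for every unit vector $u$, the restriction $Q(u)$ of the Hessian of $f$ to $u^\perp$ is invertible. Then $Q(u)$ is positive definite for all $u$, or negative definite for all $u$.
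\end{lemma}

\begin{proof}
The sphere is connected, so the signature of $Q$ is constant. Let $u$ be a unit vector where $|\nabla f|$ is maximal, and write $Q=Q(u)$. The Hessian at $u$ annihilates $\nabla f(u)$, and its kernel is $\br u$. So $\nabla f(u)=cu$, with $c=f(u)$.

For small $\xi\in u^\perp$, the component of $\nabla f(u+\xi)$ in $u^\perp$ is $Q\xi+o(|\xi|)$. Euler's identity gives
$$\nabla f(u+\xi)\cdot(u+\xi)=f(u+\xi)=c+\tfrac12\ip{Q\xi}\xi+o(|\xi|^2),$$
so the component along $u$ is $c-\frac12\ip{Q\xi}\xi+o(|\xi|^2)$. Hence
$$c^2\geq|\nabla f(u+\xi)|^2=c^2-c\ip{Q\xi}\xi+|Q\xi|^2+o(|\xi|^2).$$
Every eigenvalue $q$ of $Q$ therefore satisfies $0<q^2\leq cq$, and so has the sign of $c$.
\end{proof}

\begin{theorem}\label{th5.2}
Let $d\geq2$ and let $K\subset\br^d$ be a convex body with $C^\infty$ boundary. Suppose that one of the following conditions holds:
\begin{enumerate}
\item the Gaussian curvature of $\partial K$ is positive everywhere;
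\item $K$ is centrally symmetric.
\end{enumerate}
Then $\lambda_K$ is indecomposable. In other words, if the sum of two independent random vectors is uniformly distributed on $K$, then one of them is almost surely constant.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq1.2} holds and that neither factor is a point mass.

(1) By Proposition \ref{pr2.2}, $w_2=pw$ on the whole sphere. By Remark \ref{rm1.3}, $0<p<1$, and we may order the factors so that $p\leq\frac12$. Both sides of \eqref{eq5.2} are continuous, so this inequality holds for all $u$, and $Q(u)$ is always invertible. Now $Q(u)$ is the Hessian of $h-pw$ on $u^\perp$, so it is definite with a constant sign, by Lemma \ref{lem5.1}. Since
$$Q(u)+Q(-u)=(1-2p)\bigl(R_K(u)+R_K(-u)\bigr)\geq0,$$
the sign is positive. This contradicts \eqref{eq5.3}.

(2) The Gaussian curvature is positive at a point of $K$ farthest from the center, and at the opposite point. So Proposition \ref{pr2.2} applies to a small connected neighborhood $\Omega$ of the normal at this point. As before, we may assume that $w_2=pw$ on $\Omega$ with $0<p\leq\frac12$. By symmetry $R_K(-u)=R_K(u)$, so
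$$Q(u)=Q(-u)=(1-2p)R_K(u),\quad(u\in\Omega).$$
This contradicts \eqref{eq5.2} if $p=\frac12$, and \eqref{eq5.3} if $p<\frac12$.
\end{proof}

\begin{theorem}\label{th5.3}
Let $K\subset\br^2$ be a convex body. Suppose that one of the following conditions holds:
\begin{enumerate}
\item $\partial K$ is $C^2$ and has positive curvature;
\item $R_K(u)=R_K(-u)>0$ for a set of directions of positive measure.
\end{enumerate}
Then $\lambda_K$ is indecomposable. In particular, this is the case if $K$ is centrally symmetric and its boundary contains one $C^2$ arc of positive curvature, whatever the rest of the boundary may be.
\end{theorem}

\begin{proof}
In both cases $K$ is not a polygon. If neither factor is a point mass, Proposition \ref{pr2.3} allows us to assume that $w_2=pw$ on the whole circle, with $0<p\leq\frac12$. In case (1) the function $h$ is $C^2$, and the rest of the proof of Theorem \ref{th5.2}(1) applies. In case (2) we have $Q(u)=Q(-u)=(1-2p)R_K(u)$, with $R_K(u)>0$, on a set of positive measure. This contradicts \eqref{eq5.2} or \eqref{eq5.3}.
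\end{proof}

\begin{remark}\label{rm5.4}
Theorem \ref{th5.2} fails for $d=1$, by \eqref{eq1.1}. It fails without convexity, as the union of two disjoint translates of a ball shows. Part (2) fails without smoothness, as a cylinder shows. The only convex bodies we know for which $\lambda_K$ is decomposable are the segments and the affine images of Cartesian products. We have not proved that there are no others. For example, our results do not cover the Reuleaux triangle, nor all the smooth non-symmetric bodies that have points of zero curvature.
\end{remark}

\begin{thebibliography}{PRV62}

\bibitem[Cra36]{Cra36}
H.~Cram\'er.
\newblock \"Uber eine Eigenschaft der normalen Verteilungsfunktion.
\newblock {\em Math. Z.}, 41:405--414, 1936.

\bibitem[GL14]{GL14}
J.-P. Gabardo and C.-K. Lai.
\newblock Spectral measures associated with the factorization of the Lebesgue measure on a set via convolution.
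\newblock {\em J. Fourier Anal. Appl.}, 20:453--475, 2014.

\bibitem[Her62]{Her62}
C.~S. Herz.
\newblock Fourier transforms related to convex sets.
\newblock {\em Ann. of Math. (2)}, 75:81--92, 1962.

\bibitem[H\"or83]{Hor83}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators I}.
\newblock Springer, Berlin, 1983.

\bibitem[Kob89]{Kob89}
T.~Kobayashi.
\newblock Asymptotic behaviour of the null variety for a convex domain in a non-positively curved space form.
\newblock {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 36:389--478, 1989.

\bibitem[Kud75]{Kud75}
L.~S. Kudina.
\newblock On decomposition of radially symmetric distributions.
\newblock {\em Teor. Veroyatnost. i Primenen.}, 20, 1975.

\bibitem[Lev96]{Lev96}
B.~Ya. Levin.
\newblock {\em Lectures on entire functions}, volume 150 of {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, Providence, RI, 1996.

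\bibitem[Lew67]{Lew67}
T.~Lewis.
\newblock The factorization of the rectangular distribution.
\newblock {\em J. Appl. Probability}, 4:529--542, 1967.

\bibitem[LO77]{LO77}
Ju.~V. Linnik and I.~V. Ostrovskii.
\newblock {\em Decomposition of random variables and vectors}, volume~48 of {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, Providence, RI, 1977.

\bibitem[Ost86]{Ost86}
I.~V. Ostrovskii.
\newblock The arithmetic of probability distributions.
\newblock {\em Teor. Veroyatnost. i Primenen.}, 31, 1986.

\bibitem[P\'ol18]{Pol18}
G.~P\'olya.
\newblock \"Uber die Nullstellen gewisser ganzer Funktionen.
\newblock {\em Math. Z.}, 2:352--383, 1918.

\bibitem[PRV62]{PRV62}
K.~R. Parthasarathy, R.~Ranga Rao, and S.~R.~S. Varadhan.
\newblock On the category of indecomposable distributions on topological groups.
\newblock {\em Trans. Amer. Math. Soc.}, 102:200--217, 1962.

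\bibitem[Sch14]{Sch14}
R.~Schneider.
\newblock {\em Convex bodies: the Brunn--Minkowski theory}.
\newblock Cambridge University Press, Cambridge, second edition, 2014.

\end{thebibliography}

\end{document}
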